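\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\TI}{\mathrm{TI}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\mc}{\mathcal}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}
\title{Wildness for tensors over finite rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Over a fixed field, the equivalence problem for three-dimensional arrays is
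universal among classification problems for tensors. We show that it stays
universal when the coefficients change. For each prime $p$, the equivalence
problems over $\F_p$, $\F_{p^r}$, $\Z/p^e\Z$, and every other finite
commutative ring of $p$-power order reduce to one another in polynomial time.
This answers the question of Grochow and Qiao on the relation between Tensor
Isomorphism over $\F_p$ and over $\F_{p^r}$. The isomorphism problem for
$p$-groups of bounded class and exponent, given by presentations, has the same
complexity, including the cases in which $p=2$ or the class is at least $p$.
We also prove that no equivariant polynomial-time reduction leads from $\F_p$
to $\Q$ or to a finite field of another characteristic, unless the problem over
$\F_p$ is itself solvable in polynomial time.
\end{abstract}

\section{Introduction and main result}\label{s1}

We prove that
\begin{equation}\label{st1}
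\parbox[c]{0.82\textwidth}{if the orders of two finite commutative rings have
the same prime divisors, then the equivalence problems for three-dimensional
arrays over these rings reduce to each other in polynomial time.}
\end{equation}
Here arrays $[a_{ijk}]$ and $[b_{ijk}]$ of the same size over a commutative
ring $R$ are \emph{equivalent over $R$} if
\[
b_{i'j'k'}=\sum_{i,j,k}u_{i'i}\,v_{j'j}\,w_{k'k}\,a_{ijk}
\]
for some matrices $[u_{i'i}]$, $[v_{j'j}]$, $[w_{k'k}]$ that are invertible
over $R$. The problem of deciding equivalence is called \emph{Tensor
Isomorphism} and is denoted by $\TI_R$. All reductions in this paper are
deterministic and many-one. Coefficient rings have $1\ne0$, and they are fixed
unless we say otherwise.

Grochow and Qiao \cite{GQ1} attached a complexity class to $\TI_\F$ for each
field $\F$. Among the open questions in the extended version of their paper,
they asked how $\TI_{\F_p}$ is related to $\TI_{\F_{p^r}}$, to $\TI_{\F_q}$
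with $q$ prime to $p$, and to $\TI_\Q$. The statement \eqref{st1} settles the
first of these comparisons. It also shows that, for fixed $p$ and $e$, the
problem over $\Z/p^e\Z$ studied in \cite{GQSS} defines the same class as the
problem over $\F_p$. For the other two comparisons we obtain a negative result
that concerns equivariant reductions only.

The method comes from Futorny, Grochow, and Sergeichuk \cite{FGS}. They
restrict the transformations of an array by surrounding it with constant blocks
that each equivalence has to preserve. Their blocks force the transforming
matrices to be block diagonal, with some diagonal blocks equal or
contragredient. We construct blocks that impose arithmetic conditions. The
simplest of them force a matrix to equal its image under the Frobenius map. The
general ones force a matrix to permute a finite set of vectors, which is a copy
of a prescribed $p$-group. This set can be exponentially large, but the blocks
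have polynomial size.

\subsection{Arrays over different rings}\label{s11}

By the \emph{type} of a system of tensors we mean the number of its vector
spaces, together with the tensor product of these spaces and their duals in
which each tensor lies. An \emph{isomorphism} of systems is a family of linear
bijections that takes each tensor to the corresponding tensor. We use the
following result.

\begin{theoremA}[{\cite[Theorem 1.1 and Remark 1.1]{FGS}}]
Fix a type of finite systems of tensors of order at most $3$. For each vector
of dimensions there is a three-dimensional array $\Phi(\mc X)$ with the
following properties.
\begin{itemize}
\item It contains the coordinate arrays of a variable system $\mc X$ as
subarrays, and its remaining entries are $0$ and $1$.
\item Over any field, two systems $\mc A$ and $\mc B$ of this type and these
dimensions are isomorphic if and only if $\Phi(\mc A)$ and $\Phi(\mc B)$ are
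equivalent.
\item It is constructed in time polynomial in the dimensions.
\end{itemize}
\end{theoremA}

The construction places the tensors in a partitioned array and links its strata
by identity matrices. It then removes the three partitions by adding identity
blocks of different large ranks. Each removal at most squares the longest side,
up to a constant factor. So the sides of $\Phi(\mc X)$ are $O(D^8)$, where $D$
is the largest dimension.

Starting from Theorem A, Grochow and Qiao \cite{GQ1} proved that many
isomorphism problems over a field $\F$ are polynomial-time equivalent to
$\TI_\F$. They later made several of these reductions linear in the side
lengths \cite{GQ4}. Using the Lazard correspondence, they reduced isomorphism
of $p$-groups of exponent $p$ and class less than $p$ to the case of class $2$
\cite{GQ2}. Grochow, Qiao, Stange, and Sun \cite{GQSS} extended the theory to
commutative rings, with separate classes for each ring.

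There has also been rapid progress on algorithms. See \cite{GIQS} for
$2$-groups of Frattini class $2$, and see \cite{ZWZ} for applications of the
polynomial-time isomorphism test of Qiao and Zhang for groups given by
multiplication tables. These running times are measured against the order of a
group, which may be exponential in the size of our input.

Extension of scalars preserves non-isomorphism of modules, by the
Noether--Deuring theorem. It does not do so for arrays, as the following
standard example shows.

\begin{example}\label{ex}
Let $r\ge2$. Let $C$ and $C'$ be the $r\times r\times r$ arrays of structure
constants of the $\F_p$-algebras $\F_p\times\dots\times\F_p$ and $\F_{p^r}$.
These algebras become isomorphic over $\F_{p^r}$, and so $C$ and $C'$ become
equivalent. They are not equivalent over $\F_p$, since the first algebra has a
multiplication operator of rank $1$, whereas all nonzero multiplication
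operators of the second have rank $r$.
\end{example}

We sometimes \emph{pad} arrays of the same size over a field by adding zero
slices. This changes neither equivalence nor inequivalence. Indeed, a tensor in
$U\otimes V\otimes W$ lies in $U_0\otimes V_0\otimes W_0$ for unique smallest
subspaces $U_0,V_0,W_0$, and two tensors of the same size are equivalent exactly
when they are isomorphic as elements of these smaller products.

\subsection{Organization of the paper}

The main theorem is stated in Section \ref{s13}. Section \ref{s2} treats the
simplest case, in which the idea is easiest to see:
\begin{equation}\label{st2}
\parbox[c]{0.82\textwidth}{an array over $\F_q$ can be surrounded by
polynomially many zeros and ones so that equivalence of the new arrays over any
field $K\supseteq\F_q$ means equivalence of the old arrays over $\F_q$.}
\end{equation}
This is a containment in the exact sense of \cite{FGS}.

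The main theorem is proved in Section \ref{s3}. In Section \ref{s4} we derive
from it the statement \eqref{st1} and the following statement:
\begin{equation}\label{st3}
\parbox[c]{0.82\textwidth}{the isomorphism problems for finite $p$-groups of
bounded class and exponent, and for finite rings of characteristic dividing a
fixed power of $p$, reduce to $\TI_{\F_p}$.}
\end{equation}

In Section \ref{s5} we show that the restrictions in these results cannot be
removed by any construction of the same kind:
\begin{equation}\label{st4}
\parbox[c]{0.82\textwidth}{equivariant embeddings that change the
characteristic have exponential size. In characteristic $p$, the degree of the
polynomial bound on the size must grow with $p$ in \eqref{st2}, and with $e$
for arrays over $\Z/p^e\Z$.}
\end{equation}

\begin{remark}
We do not exclude arbitrary reductions from $\TI_{\F_p}$ to another
characteristic. Doing so would prove $\mathsf P\ne\mathsf{NP}$. We also leave
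open whether the problem over the algebraic closure of $\F_p$, or over
$\Z/p^e\Z$ with $e$ part of the input, reduces to $\TI_{\F_p}$.
\end{remark}

\subsection{Main theorem}\label{s13}

A map $\beta:G\times H\to M$ of groups is \emph{bimultiplicative} if all the
maps $\beta(g,\cdot)$ and $\beta(\cdot,h)$ are homomorphisms.

\begin{definition}
A \emph{shape} consists of finitely many vertices, arrows $a\to c$, and forks
$(a,b)\to c$. The vertices $a,b,c$ need not be distinct. A \emph{$p$-system}
$\mc G$ of this shape assigns
\begin{itemize}
\item a finite $p$-group $G_a$ to each vertex $a$,
\item a homomorphism $G_a\to G_c$ to each arrow $a\to c$,
\item a bimultiplicative map $G_a\times G_b\to G_c$ to each fork $(a,b)\to c$.
\end{itemize}
An \emph{isomorphism} $\mc G\to\mc G'$ is a family of group isomorphisms
$G_a\to G'_a$ that commutes with all these maps.
\end{definition}

As an input, a $p$-system is given by finite presentations of its groups, and by
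words for the values of its maps on generators or pairs of generators. For
example, one may use power-commutator presentations, whose length for fixed $p$
is polynomial in $\log|G_a|$.

\begin{theorem}\label{main}
Fix a prime $p$, positive integers $c$ and $e$, and a shape. Consider the
$p$-systems of this shape whose groups have nilpotency class at most $c$ and
exponent dividing $p^e$. There is a polynomial-time algorithm that assigns to
each such system $\mc G$ an integer vector $\dim\mc G$ and a three-dimensional
array $F(\mc G)$ over $\F_p$ with the following property. For every field $K$
of characteristic $p$, two systems $\mc G$ and $\mc G'$ are isomorphic if and
only if
\[
\text{$\dim\mc G=\dim\mc G'$, and $F(\mc G)$ and $F(\mc G')$ are equivalent
over $K$.}
\]
If each group is given with at most $n$ generators, then the sides of
$F(\mc G)$ are $O(n^{8cp^e})$.
\end{theorem}

\begin{remark}
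The array $F(\mc G)$ does not depend on $K$. Thus the phenomenon of Example
\ref{ex} never occurs for two of these arrays with the same vector
$\dim\mc G$.
\end{remark}

\section{Proof of the statement (\ref{st2})}\label{s2}

\begin{theorem}\label{frob}
Fix a prime power $q$. Let $X$ be a variable three-dimensional array with sides
at most $n$. There is an array $F(X)$ with sides $O(n^{8q})$, in which $X$ is a
subarray and all other entries are $0$ and $1$, with the following property. For
every field $K\supseteq\F_q$, arrays $A$ and $B$ over $\F_q$ of the size of $X$
are equivalent over $\F_q$ if and only if $F(A)$ and $F(B)$ are equivalent over
$K$.
\end{theorem}

We use the classical fact that a Frobenius twist of a vector space is a subspace
of a symmetric power of it. Let $V$ be a space over $K$ with basis
$v_1,\dots,v_n$. Let $S^j$ be the space of forms of degree $j$ in
$v_1,\dots,v_n$, so that $S^1=V$. Denote by $\mc S(V)$ the system that consists
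of the spaces $S^1,\dots,S^q$, the multiplications
\[
V\times S^{j-1}\to S^j\qquad(j=2,\dots,q),
\]
and the $K$-linear map
\[
\varphi:V\to S^q,\qquad \varphi(v_i):=v_i^q.
\]
These are tensors of order at most $3$. In the bases of monomials, all their
coordinates are $0$ and $1$. (A similar chain of multiplications is used in
\cite{GQ1} to lower the order of tensors.)

\begin{lemma}\label{lfrob}
A linear bijection $\sigma:V\to V$ extends to an automorphism of $\mc S(V)$ if
and only if its matrix has entries in $\F_q$.
\end{lemma}

\begin{proof}
Write $\sigma v_i=\sum_l s_{li}v_l$. Products of linear forms span $S^j$. Hence
there is exactly one family $\sigma_1=\sigma,\sigma_2,\dots,\sigma_q$ that
preserves the multiplications: $\sigma_j$ is the substitution
$v_i\mapsto\sigma v_i$ on $S^j$. We have
\[
\sigma_q\varphi(v_i)=\Bigl(\sum_l s_{li}v_l\Bigr)^q=\sum_l s_{li}^q\,v_l^q,
\qquad
\varphi\sigma(v_i)=\sum_l s_{li}\,v_l^q .
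\]
So this family preserves $\varphi$ if and only if $s_{li}^q=s_{li}$ for all $l$
and $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{frob}]
Regard an array $A$ as a tensor in $V_1\otimes V_2\otimes V_3$ over $K$. Let
$\mc T(A)$ be the system formed by $A$, $\mc S(V_1)$, $\mc S(V_2)$, and
$\mc S(V_3)$. By Lemma \ref{lfrob}, $\mc T(A)$ and $\mc T(B)$ are isomorphic
over $K$ if and only if $A$ is taken to $B$ by three nonsingular matrices over
$\F_q$. The type of $\mc T(A)$ depends only on $q$, and its spaces have
dimension at most $n^q$. By Theorem A, we can take $F(X):=\Phi(\mc T(X))$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s3}

The group $(\Z/p^e\Z)^n$ is not a vector space if $e>1$, so we first have to
make its automorphisms act linearly. The group algebra does this, and a group is
recovered from its group algebra as the set of group-like elements. But the
group algebra has exponential dimension. We show that a truncation of bounded
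degree suffices to recover the group, even after an arbitrary extension of the
field.

\subsection{Truncated group algebras}

Let $G$ be a finite $p$-group, and let $I$ be the augmentation ideal of
$\F_pG$. Put
\[
L_m(G):=\F_pG/I^{m+1},\qquad D_m(G):=\{g\in G\mid g-1\in I^m\}.
\]
We write $[g]$ for the image of $g\in G$ in any of the algebras $L_m(G)$. The
dual space of $L_m(G)$ is the space $P_m$ of those functions $G\to\F_p$ whose
linear extensions vanish on $I^{m+1}$. These are the polynomial functions of
degree at most $m$ in the sense of Passi \cite{Pas}.

We need the following results of Jennings and Lazard, in which $\gamma_i(G)$
denotes the lower central series.

\begin{theoremB}[{\cite{Jen}; see also \cite[Chapters 11 and 12]{DDMS}}]
We have
\[
D_m(G)=\prod_{ip^j\ge m}\gamma_i(G)^{p^j},
\]
and the quotients $D_m(G)/D_{m+1}(G)$ are elementary abelian. Choose elements
$g_1,\dots,g_s$ and weights $w_1\le\dots\le w_s$ so that, for each $m$, the
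elements of weight $m$ give a basis of $D_m(G)/D_{m+1}(G)$. Then each $g\in G$
is uniquely written as $g_1^{a_1}\cdots g_s^{a_s}$ with $0\le a_i<p$. For each
$m\ge0$, the products
\[
u_b:=(g_1-1)^{b_1}\cdots(g_s-1)^{b_s},\qquad
0\le b_i<p,\quad \textstyle\sum_i w_ib_i\ge m,
\]
form a basis of $I^m$.
\end{theoremB}

From now on, $G$ has class at most $c$ and exponent dividing $p^e$, and
\[
d:=cp^{e-1}.
\]
A factor $\gamma_i(G)^{p^j}$ can be nontrivial only if $i\le c$ and $j\le e-1$.
Hence $D_{d+1}(G)=1$, and all the weights $w_i$ are at most $d$. Define
coordinate functions $t_i:G\to\F_p$ by
$t_i(g_1^{a_1}\cdots g_s^{a_s}):=a_i$. They give a bijection $G\to\F_p^s$.

\begin{lemma}\label{lmon}
The space $P_d$ is spanned by the monomials $t_1^{b_1}\cdots t_s^{b_s}$ with
$0\le b_i<p$ and $\sum_iw_ib_i\le d$. In particular, it contains
$t_1,\dots,t_s$, and the map $G\to L_d(G)$, $g\mapsto[g]$, is injective.
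\end{lemma}

\begin{proof}
Expanding $g_i^{a_i}=(1+(g_i-1))^{a_i}$, we get
\[
g=\sum_b\binom{t_1(g)}{b_1}\cdots\binom{t_s(g)}{b_s}\,u_b .
\]
So the functions $\prod_i\binom{t_i}{b_i}$ form the basis dual to $(u_b)$. By
Theorem B, those with $\sum_iw_ib_i\le d$ form a basis of $P_d$. Since $b_i<p$,
the expression $\binom{t_i}{b_i}$ is a polynomial in $t_i$ over $\F_p$ of degree
exactly $b_i$. The set of admissible $b$ is closed under decreasing the
coordinates, and so these functions span the same space as the monomials.
\end{proof}

Put $E_j:=L_{jd}(G)$ for $j=1,\dots,p$. Denote by $\mc T(G)$ the system that
consists of the spaces $E_1,\dots,E_p$ and the following linear and bilinear
maps:
\begin{equation}\label{gad}
\begin{aligned}
\varepsilon&:E_1\to\F_p, & [g]&\mapsto1,\\
\pi&:E_p\to E_1, & [g]&\mapsto[g],\\
\delta_j&:E_j\to E_1\otimes E_{j-1}, & [g]&\mapsto[g]\otimes[g]
   \qquad(j=2,\dots,p),\\
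\mu&:E_1\times E_1\to E_1,\qquad & ([g],[h])&\mapsto[gh].
\end{aligned}
\end{equation}
For a $p$-system $\mc G$, denote by $\mc T(\mc G)$ the union of the systems
$\mc T(G_a)$ together with the maps
\begin{equation}\label{maps}
\begin{aligned}
\hat\alpha&:L_d(G)\to L_d(M), & [g]&\mapsto[\alpha(g)],\\
\hat\beta&:L_d(G)\times L_d(H)\to L_d(M),\qquad & ([g],[h])&\mapsto[\beta(g,h)],
\end{aligned}
\end{equation}
one for each homomorphism $\alpha:G\to M$ and each bimultiplicative map
$\beta:G\times H\to M$ of $\mc G$. All of these are tensors of order at most
$3$. The type of $\mc T(\mc G)$ depends only on $p$ and the shape.

\begin{lemma}
The maps \eqref{gad} and \eqref{maps} are well defined.
\end{lemma}

\begin{proof}
This is clear for $\varepsilon$, $\pi$, and $\mu$.

The algebra homomorphism $\Delta:\F_pG\to\F_pG\otimes\F_pG$ given by
$g\mapsto g\otimes g$ satisfies $\Delta(g-1)=(g-1)\otimes g+1\otimes(g-1)$.
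Therefore
\[
\Delta(I^{jd+1})\subseteq\sum_{k+l=jd+1}I^k\otimes I^l .
\]
In each summand, $k\ge d+1$ or $l\ge(j-1)d+1$. Hence $\delta_j$ is well defined.

A group homomorphism induces an algebra homomorphism that maps each power of the
augmentation ideal into the same power. This gives $\hat\alpha$. Apply the same
observation to $\beta(g,\cdot)$ for every $g$ and to $\beta(\cdot,h)$ for every
$h$. It shows that the bilinear map $\F_pG\times\F_pH\to L_d(M)$ induced by
$\beta$ vanishes if either argument lies in the $(d+1)$st power of the
augmentation ideal. This gives $\hat\beta$.
\end{proof}

\subsection{The lemma that recovers the group}

Let $K$ be a field of characteristic $p$. A \emph{$K$-point} of $\mc T(G)$ is a
tuple $(z_1,\dots,z_p)$ with $z_j\in K\otimes E_j$ such that
\begin{equation}\label{point}
\varepsilon z_1=1,\qquad \pi z_p=z_1,\qquad
\delta_jz_j=z_1\otimes z_{j-1}\quad(j=2,\dots,p).
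\end{equation}
Each $g\in G$ gives the $K$-point $([g],\dots,[g])$.

\begin{lemma}\label{lpoint}
If $(z_1,\dots,z_p)$ is a $K$-point of $\mc T(G)$, then $z_1=[g]$ for a unique
$g\in G$.
\end{lemma}

\begin{proof}
Regard $z_j$ as an $\F_p$-linear map $P_{jd}\to K$. The functional
$\varepsilon$ is the constant function $1\in P_d$. The map dual to $\pi$ is the
inclusion $P_d\subseteq P_{pd}$. The map dual to $\delta_j$ is the pointwise
multiplication $P_d\otimes P_{(j-1)d}\to P_{jd}$. Thus \eqref{point} says that
\[
z_1(1)=1,\qquad z_p|_{P_d}=z_1,\qquad z_j(fh)=z_1(f)\,z_{j-1}(h)
\]
for all $f\in P_d$ and $h\in P_{(j-1)d}$. By induction on $j$, we have
$z_p(f_1\cdots f_p)=z_1(f_1)\cdots z_1(f_p)$ for all $f_1,\dots,f_p\in P_d$.
Hence
\begin{equation}\label{mult}
z_1(f_1\cdots f_p)=z_1(f_1)\cdots z_1(f_p)
\quad\text{if $f_1,\dots,f_p$ and $f_1\cdots f_p$ lie in $P_d$.}
\end{equation}

By Lemma \ref{lmon}, $t_i\in P_d$. Since $t_i^p=t_i$ as a function on $G$, the
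equality \eqref{mult} gives $z_1(t_i)=z_1(t_i)^p$. So $z_1(t_i)\in\F_p$ for all
$i$, and there is $g\in G$ with $t_i(g)=z_1(t_i)$ for all $i$.

We claim that $z_1(f)=f(g)$ for each monomial $f$ from Lemma \ref{lmon}. This
holds for $f=1$. Any other such monomial has the form $f=t_if'$, where $f'$ is a
monomial from that lemma of smaller degree. Applying \eqref{mult} to
$t_i,f',1,\dots,1$ and using induction on the degree, we get
\[
z_1(f)=z_1(t_i)\,z_1(f')=t_i(g)f'(g)=f(g).
\]
These monomials span $P_d$, and so $z_1=[g]$. Uniqueness follows from Lemma
\ref{lmon}.
\end{proof}

\begin{corollary}\label{ciso}
The $p$-systems $\mc G$ and $\mc G'$ are isomorphic if and only if
$\mc T(\mc G)$ and $\mc T(\mc G')$ are isomorphic over $K$.
\end{corollary}

\begin{proof}
$\Longrightarrow$. Group isomorphisms induce linear bijections of the truncated
group algebras. If they form an isomorphism of $p$-systems, then these
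bijections preserve \eqref{gad} and \eqref{maps}.

$\Longleftarrow$. Take an isomorphism over $K$. For each vertex $a$, let
\[
\sigma_a:K\otimes L_d(G_a)\to K\otimes L_d(G'_a)
\]
be its component on the first space of $\mc T(G_a)$. The equations
\eqref{point} involve only the tensors of the system, so the isomorphism takes
$K$-points of $\mc T(G_a)$ to $K$-points of $\mc T(G'_a)$. By Lemma
\ref{lpoint}, there is a map $\phi_a:G_a\to G'_a$ such that
\[
\sigma_a[g]=[\phi_a(g)]\qquad\text{for all }g\in G_a.
\]
The inverse isomorphism gives the inverse map, and so $\phi_a$ is bijective.

Since $\mu$ is preserved, $[\phi_a(gh)]=[\phi_a(g)\phi_a(h)]$. By the
injectivity in Lemma \ref{lmon}, $\phi_a$ is a group isomorphism. In the same
way, preservation of $\hat\alpha$ and $\hat\beta$ shows that the family
$(\phi_a)$ commutes with each $\alpha$ and each $\beta$.
\end{proof}

\subsection{Construction of the array}

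\begin{proof}[Proof of Theorem \ref{main}]
We first show that $\mc T(\mc G)$ can be computed in polynomial time. Let a
group $G$ be given by generators $x_1,\dots,x_n$ and finitely many relators, and
let $m\le pd$. Denote by $\Lambda$ the quotient of the free algebra
$\F_p\langle y_1,\dots,y_n\rangle$ by all monomials of degree greater than $m$.
Its dimension is at most $(n+1)^m$, and the elements $1+y_i$ are invertible in
it.

The correspondence $[x_i]\leftrightarrow1+y_i$ identifies $L_m(G)$ with the
quotient of $\Lambda$ by the ideal generated by the elements
\[
w(1+y_1,\dots,1+y_n)-1,\qquad w\text{ a relator}.
\]
Indeed, it defines homomorphisms in both directions, and they are mutually
inverse. The ideal is spanned by the products of these elements with monomials
on both sides. So $L_m(G)$, and the vector $[g]$ for any given word $g$, are
found by linear algebra in polynomial time.

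Each monomial in the elements $x_i-1$ of degree at most $m$ is a linear
combination of words of length at most $m$ in $x_1,\dots,x_n$. Hence we can
choose a basis of $L_m(G)$ that consists of vectors $[g]$ for such words $g$.
The formulas \eqref{gad} and \eqref{maps} give the values of all the tensors on
these bases. Here $\alpha(g)$ and $\beta(g,h)$ are products of at most $d$ and
$d^2$ input words, respectively.

Let $\dim\mc G$ be the vector of dimensions of the spaces of $\mc T(\mc G)$, and
put
\[
F(\mc G):=\Phi(\mc T(\mc G)).
\]
The required property follows from Corollary \ref{ciso} and Theorem A applied
over $K$. The spaces have dimension at most $(n+1)^{pd}$, and $pd=cp^e$. This
gives the bound on the sides.
\end{proof}

\section{Proof of the statements (\ref{st1}) and (\ref{st3})}\label{s4}

\begin{corollary}\label{cprim}
Let $R$ be a finite commutative ring of characteristic $p^e$. There is a
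polynomial-time map $A\mapsto F(A)$ from arrays over $R$ to arrays over $\F_p$
with the following properties. The size of $F(A)$ depends only on the size of
$A$. For every field $K$ of characteristic $p$, arrays $A$ and $B$ of the same
size are equivalent over $R$ if and only if $F(A)$ and $F(B)$ are equivalent
over $K$.
\end{corollary}

\begin{proof}
Fix generators $r_1,\dots,r_l$ of the ring $R$. To an $m\times n\times t$ array
$A=[a_{ijk}]$ we assign the $p$-system $\mc G_A$ that consists of
\begin{itemize}
\item the additive groups $R^m$, $R^n$, $R^t$,
\item the multiplications by $r_1,\dots,r_l$ on each of these groups,
\item the map $R^m\times R^n\to R^t$ given by
$(x,y)\mapsto\bigl(\sum_{i,j}a_{ijk}x_iy_j\bigr)_k$.
\end{itemize}
An additive map commutes with the multiplications by $r_1,\dots,r_l$ if and only
if it is $R$-linear. So an isomorphism $\mc G_A\to\mc G_B$ is a triple $(U,V,W)$
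of invertible matrices over $R$ such that $(U^{-T},V^{-T},W)$ takes $A$ to $B$.
The vector $\dim\mc G_A$ depends only on $m,n,t$. It remains to apply Theorem
\ref{main} with $c=1$.
\end{proof}

\begin{remark}
The same proof applies to bilinear maps between finite $R$-modules that need not
be free. Also, a finite field is generated as a ring by one element. So the
shape of $\mc G_A$ is the same for all $R=\F_{p^r}$, and the reduction is
polynomial in $r$ too.
\end{remark}

The next corollary implies the statement \eqref{st1}.

\begin{corollary}\label{crings}
Let $R$ and $S$ be finite commutative rings. If each prime divisor of $|R|$
divides $|S|$, then $\TI_R$ reduces to $\TI_S$ in polynomial time.
\end{corollary}

\begin{proof}
Write $R=\prod_pR_p$, where $R_p$ has $p$-power order. Arrays $A$ and $B$ over
$R$ are equivalent if and only if their components $A_p$ and $B_p$ are
equivalent over $R_p$ for all $p$. Let $F_p(A_p)$ be the arrays over $\F_p$ from
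Corollary \ref{cprim}, padded so that they have one size for all $p$.

The ring $S$ is a product of local rings. For each $p$ dividing $|R|$, choose a
local factor of $S$ whose residue field $K_p$ has characteristic $p$. In this
factor, choose a nonzero element $s_p$ annihilated by the maximal ideal. Then
$Ss_p\simeq K_p$ as an $S$-module. Since $ps_p=0$, we can define the array
\[
H(A):=\sum_p s_pF_p(A_p)
\]
over $S$. Matrices over $S$ act on its $p$th summand through their images over
$K_p$, and all the maps $\GL_N(S)\to\prod_p\GL_N(K_p)$ are surjective. Hence
$H(A)$ and $H(B)$ are equivalent over $S$ if and only if $F_p(A_p)$ and
$F_p(B_p)$ are equivalent over $K_p$ for all $p$. By Corollary \ref{cprim}, this
means that $A$ and $B$ are equivalent over $R$.
\end{proof}

The last corollary of this section implies the statement \eqref{st3}.

\begin{corollary}\label{cgroups}
Fix a prime $p$ and integers $c\ge2$ and $e\ge1$. Each of the following problems
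is polynomial-time equivalent to $\TI_{\F_p}$:
\begin{itemize}
\item[\rm(a)] isomorphism of finite $p$-groups of class at most $c$ and exponent
dividing $p^e$, given by presentations, provided that $p^e\ne2$;
\item[\rm(b)] isomorphism of finite rings of characteristic dividing $p^e$,
given by additive generators, additive relations, and structure constants.
\end{itemize}
\end{corollary}

\begin{proof}
A group is a $p$-system with one vertex. A ring is a $p$-system with one vertex
and one fork. So both problems reduce to $\TI_{\F_p}$ by Theorem \ref{main}: if
the vectors of dimensions differ, then we output a fixed pair of inequivalent
arrays.

For the converse we use two results of \cite{GQ1}. Over each field, Tensor
Isomorphism reduces to isomorphism of associative algebras, and also to
isometry of spaces of alternating matrices. The first result gives (b).

Passing to annihilators, we can state the second problem as follows: given two
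subspaces $W,W'\subseteq\bigwedge^2\F_p^n$, decide whether they lie in one
$\GL_n(\F_p)$-orbit. We apply the usual construction of groups of class $2$. Let
$\Gamma$ be the relatively free group of rank $n$, of class at most $2$, and of
exponent $p$ if $p$ is odd or exponent $4$ if $p=2$. Its Frattini quotient is
$\F_p^n$, and its commutator subgroup is $\bigwedge^2\F_p^n$. Every element of
$\GL_n(\F_p)$ lifts to an automorphism of $\Gamma$. So subspaces $W$ in one
orbit give isomorphic groups $\Gamma/W$. Conversely, $W$ is the kernel of the
commutator map of $\Gamma/W$ on the exterior square of its Frattini quotient. So
isomorphic groups give subspaces in one orbit. The group $\Gamma/W$ has an
explicit presentation of polynomial length, which proves (a).
\end{proof}

In particular, isomorphism of $p$-groups of any fixed class and exponent reduces
to the case of class $2$ and exponent $p$, or exponent $4$ if $p=2$.

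\section{Proof of the statement (\ref{st4})}\label{s5}

In this section $R=\Z/p^e\Z$, $n\ge3$, and $K$ is a field.

\begin{definition}
A map $F:R^{n\times n\times n}\to K^{N_1\times N_2\times N_3}$ is
\emph{equivariant} if there is a homomorphism
\[
\rho=(\rho_1,\rho_2,\rho_3):\GL_n(R)^3\to
\GL_{N_1}(K)\times\GL_{N_2}(K)\times\GL_{N_3}(K)
\]
such that $F(gA)=\rho(g)F(A)$ for all $g$ and $A$.
\end{definition}

The maps of Theorem \ref{frob} (with $q=p$) and Corollary \ref{cprim} are
injective and equivariant. Indeed, $\GL_n(R)$ acts linearly on the symmetric
powers and truncated group algebras used there, and it fixes the tensors that we
have added. In the array $\Phi$ of \cite{FGS}, each added stratum is transformed
by a direct sum of identity matrices, copies of the given transforming matrices,
and copies of their contragredients. The map of Theorem \ref{frob} is also
affine.

\begin{theorem}\label{lower}
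Let $F$ be equivariant, and let $N:=\max\{N_1,N_2,N_3\}$.
\begin{itemize}
\item[\rm(a)] Let $e=1$ and $\operatorname{char}K\ne p$. If $N<p^{n-1}-1$, then
$F$ is constant on the orbits of $\SL_n(\F_p)^3$.
\item[\rm(b)] Let $e=1$ and $K\supseteq\F_{p^r}$ with $2\le r<n$. If $F$ is
affine and takes arrays that are inequivalent over $\F_p$ to arrays that are
inequivalent over $K$, then
\[
N^2\ge\binom{n-2}{\lceil p/3\rceil}.
\]
\item[\rm(c)] Let $\operatorname{char}K=p$. If $F$ is injective, then
\[
N^2\ge\binom{n-2}{p^{e-1}}.
\]
\end{itemize}
\end{theorem}

Thus the exponent $O(p)$ in Theorem \ref{frob} for $q=p$ is optimal up to an
absolute constant. The exponent $O(p^e)$ for $\Z/p^e\Z$ is optimal up to a
factor $O(p)$.

Let $x_{ab}(t):=I_n+tE_{ab}$, where $E_{ab}$ is a matrix unit and $a\ne b$.

\begin{lemma}\label{lheis}
Let $\tau:\GL_n(R)\to\GL_N(K)$ be a homomorphism. If $N^2<\binom{n-2}{m}$, then
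$(\tau(x_{ab}(1))-I_N)^m=0$ for all $a\ne b$.
\end{lemma}

\begin{proof}
Put $Z:=\tau(x_{ab}(1))$. For each $j\ne a,b$, put $X_j:=\tau(x_{aj}(1))$ and
$Y_j:=\tau(x_{jb}(1))$. These matrices commute with one another, except that
\[
Y_jX_jY_j^{-1}=Z^{-1}X_j.
\]
For each set $J$ of $m$ indices different from $a$ and $b$, put
$X_J:=\prod_{j\in J}X_j$. Define linear operators on $N\times N$ matrices by
\[
\partial_jM:=Y_jMY_j^{-1}-M,\qquad \partial_J:=\prod_{j\in J}\partial_j .
\]
They commute with multiplication by $Z$. We have
$\partial_jX_J=(Z^{-1}-I_N)X_J$ if $j\in J$, and $\partial_jX_J=0$ otherwise.
Hence
\[
\partial_JX_J=(Z^{-1}-I_N)^mX_J,\qquad
\partial_JX_{J'}=0\quad\text{if }J'\ne J.
\]
If $(Z-I_N)^m\ne0$, then the $\binom{n-2}{m}$ matrices $X_J$ are linearly
independent. This is impossible in a space of dimension $N^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
(a) We use the argument of Landazuri and Seitz \cite{LS}. Let $\tau$ be a
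nontrivial representation of $\SL_n(\F_p)$ over $K$. Let
$U\simeq\F_p^{n-1}$ be the subgroup generated by all $x_{1j}(1)$. Its conjugates
generate $\SL_n(\F_p)$, so $\tau$ is nontrivial on $U$. Over the algebraic
closure of $K$, the restriction of $\tau$ to $U$ is a sum of characters, one of
which is nontrivial. The subgroup $\SL_{n-1}(\F_p)$ normalizes $U$ and permutes
its $p^{n-1}-1$ nontrivial characters transitively. So all of them occur, and
$\dim\tau\ge p^{n-1}-1$. Under the hypothesis of (a), it follows that $\rho$ is
trivial on $\SL_n(\F_p)^3$.

(b) We extend $\rho$ along one-parameter subgroups, as in Nori \cite{Nor}. Put
$m:=\lceil p/3\rceil$ and suppose that $N^2<\binom{n-2}{m}$. Extend $F$ to an
affine map on arrays over $K$. For $g\in\GL_n(\F_p)^3$, both sides of
$F(gA)=\rho(g)F(A)$ are affine in $A$. So this equality holds for all arrays $A$
over $K$.

Let $u(t)$ be the triple that has $x_{ab}(t)$ in one position and $I_n$ in the
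other two. By Lemma \ref{lheis}, the matrices $Q_i:=\rho_i(u(1))-I$ satisfy
$Q_i^m=0$. Since $m\le p$, we can put
\[
T_i(t):=\sum_{j<m}\binom tjQ_i^{\,j},\qquad t\in K.
\]
These matrices are unipotent, and $T_i(t)=\rho_i(u(t))$ for $t\in\F_p$. For a
fixed array $A$ over $K$, the entries of
\[
(T_1(t),T_2(t),T_3(t))\,F(A)-F(u(t)A)
\]
are polynomials in $t$ of degree at most $\max\{3(m-1),1\}<p$. They vanish on
$\F_p$, and hence they vanish identically. Thus $F(u(t)A)$ is equivalent to
$F(A)$ for all $t\in K$. The triples $u(t)$ generate $\SL_n(K)^3$, and so $F$
maps each $\SL_n(K)^3$-orbit into one equivalence class.

Now pad the arrays $C$ and $C'$ of Example \ref{ex} to size
$n\times n\times n$. They are equivalent over $K$. Since $r<n$, each of them has
a zero slice in every direction, and scaling these slices adjusts the three
determinants. So they lie in one $\SL_n(K)^3$-orbit, and their images under $F$
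are equivalent. But they are inequivalent over $\F_p$, which is a contradiction.

(c) Put $m:=p^{e-1}$ and $u:=(x_{12}(1),I_n,I_n)$. The triple $u^m$ moves some
array. Since $F$ is injective, $\rho_i(u)^m\ne I$ for some $i$. In
characteristic $p$ we have $\rho_i(u)^m-I=(\rho_i(u)-I)^m$, and so Lemma
\ref{lheis} gives the bound.
\end{proof}

\begin{corollary}
Let $K$ be $\Q$ or a finite field of characteristic different from $p$. Suppose
that $\TI_{\F_p}$ for $n\times n\times n$ arrays reduces to $\TI_K$ by
$(A,B)\mapsto(F_n(A),F_n(B))$, where the maps $F_n$ are equivariant and
computable in polynomial time. Then $\TI_{\F_p}$ is solvable in polynomial time.
\end{corollary}

\begin{proof}
The sides of $F_n(A)$ are bounded by a polynomial in $n$. Hence Theorem
\ref{lower}(a) applies for all $n$ greater than some constant $n_0$. Pad the
given arrays $A$ and $B$ to size $n\times n\times n$, where $n$ is the least
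integer greater than $n_0$ and all their sides. If they are equivalent, then
they lie in one $\SL_n(\F_p)^3$-orbit, and so $F_n(A)=F_n(B)$. Conversely, this
equality implies that $A$ and $B$ are equivalent, because the maps $F_n$ form a
reduction. So it suffices to compare $F_n(A)$ and $F_n(B)$ entry by entry.
\end{proof}

\end{document}
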